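\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate,1]{label=(\roman*),leftmargin=2.5em}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{cor}[dfn]{Corollary}
\newtheorem{rem}[dfn]{Remark}

\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\md}{md}
\newcommand{\R}{\mathbb{R}}
\newcommand{\lm}[1]{\mathbb{L}^2(#1)}

\title{A Berg--Nikolaev theorem and reverse Cauchy--Schwarz inequalities for Lorentzian length spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that non-positive timelike curvature of a geodesic Lorentzian pre-length space is equivalent to a single quadratic inequality between the six time separations of four chronologically ordered points. Such points can be split into two pairs in three ways. Each splitting gives a reverse Cauchy--Schwarz inequality, and each of these characterises the curvature bound on its own. For arbitrary $K\in\R$, timelike curvature is bounded above by $K$ if and only if an explicit time function on each timelike diamond is steep. No smoothness, compactness, strong causality or existence of angles is assumed.
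\end{abstract}

\tableofcontents

\section{Introduction}

In the synthetic Lorentzian geometry initiated by Kunzinger and S\"amann \cite{KS18}, a sectional curvature bound is expressed by comparing timelike triangles with those of a model surface. Many equivalent formulations are available by now \cite{BS23,BKR24}. This work is concerned with the question whether an upper bound can be read off from one explicit inequality between the time separations of four points.

In positive signature, this question goes back to Gromov's curvature problem \cite[\S 1.19$_+$]{Gro99}. It was answered by Berg and Nikolaev \cite{BN08}: a geodesic metric space is CAT(0) if and only if any four points satisfy
\begin{equation}
\label{eq: BN}
|d_{14}^2+d_{23}^2-d_{13}^2-d_{24}^2|\leq 2d_{12}d_{34}\,,
\end{equation}
where $d_{ij}=d(x_i,x_j)$. In Euclidean space this is the Cauchy--Schwarz inequality for $x_2-x_1$ and $x_4-x_3$. See \cite{Sat09} for a shorter proof and \cite{BN18} for other curvature bounds. The Ptolemy inequality is not sufficient in general \cite{FLS07}, but Xu \cite{Xu26} recently proved that it is for locally compact geodesic spaces.

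Two Lorentzian results come closest. Rott, Xu and Zanardini \cite{RXZ26} showed that a reverse Ptolemy inequality characterises global non-positive timelike curvature among \emph{smooth} globally hyperbolic spacetimes. In the nonsmooth setting, Beran and Rott \cite{BR25} characterised upper curvature bounds by a pair of four-point conditions. Both involve gluing two comparison triangles, and one is imposed also on quadruples which are not totally ordered. To our knowledge, no counterpart of the Berg--Nikolaev theorem was known for nonsmooth spaces.

By a \emph{chain} we mean four points $x_1\ll x_2\ll x_3\ll x_4$, and we write $\tau_{ij}=\tau(x_i,x_j)$. A chain in Minkowski space can be split into two timelike vectors in three ways, and the reverse Cauchy--Schwarz inequality gives
\begin{align}
\tau_{14}^2+\tau_{23}^2-\tau_{13}^2-\tau_{24}^2&\geq 2\tau_{12}\tau_{34} &&\text{(separated),}\label{eq: sep}\\
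\tau_{14}^2+\tau_{23}^2-\tau_{12}^2-\tau_{34}^2&\geq 2\tau_{13}\tau_{24} &&\text{(interlaced),}\label{eq: int}\\
\tau_{13}^2+\tau_{24}^2-\tau_{12}^2-\tau_{34}^2&\geq 2\tau_{14}\tau_{23} &&\text{(nested).}\label{eq: nest}
\end{align}
Since the points of a chain cannot be relabelled, these are three different conditions. In the following statements, \emph{admissible} refers to the continuity of $\tau$ and the existence of geodesics, which are part of the definition of a comparison neighbourhood, see Definition \ref{def: comparison}.

\begin{thm}[Berg--Nikolaev theorem, Lorentzian version]
\label{thm: BN}
Let $U$ be a $0$-admissible subset of a Lorentzian pre-length space. The following are equivalent, where chains range over all chains in $U$ with $\tau_{14}<\infty$.
\begin{enumerate}
\item $U$ is a $(\leq 0)$-comparison neighbourhood.
\item Every chain satisfies \eqref{eq: sep}.
\item Every chain satisfies \eqref{eq: int}.
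\item Every chain satisfies \eqref{eq: nest}.
\item For some $\vartheta\in(0,1)$, every chain with $\tau_{23}\geq\vartheta\tau_{14}$ satisfies \eqref{eq: nest}.
\end{enumerate}
\end{thm}

The nested inequality says that the function
\[
T_{xy}(z)=\frac{\tau(x,z)^2-\tau(z,y)^2}{2\tau(x,y)}
\]
on the diamond $I(x,y)$ is \emph{steep}, that is, $T_{xy}(v)-T_{xy}(u)\geq\tau(u,v)$ whenever $u\ll v$. In Minkowski space, $T_{xy}$ is the time coordinate of the inertial observer travelling from $x$ to $y$, and its steepness is time dilation. In this form the theorem extends to every curvature bound, with $T_{xy}$ as in Definition \ref{def: time}.

\begin{thm}[Curvature bounds by steepness]
\label{thm: steep}
Let $K\in\R$ and let $U$ be a $K$-admissible subset of a Lorentzian pre-length space. Then $U$ is a $(\leq K)$-comparison neighbourhood if and only if, for all $x\ll y$ in $U$ with $\tau(x,y)<D_K$, the $K$-time function $T_{xy}$ is steep on $I(x,y)\cap U$.
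\end{thm}

Necessity in both theorems follows from the four-point case of Reshetnyak majorisation \cite{Res68}, whose Lorentzian version is due to Beran and Rott \cite{BR25}. For sufficiency we test the inequalities on degenerating quadrilaterals, as is familiar from the metric theory \cite{BN08,Sat09}. The additional difficulty is that only chains are available. The required chronological relations therefore have to be deduced from the inequalities themselves, and each of the three orderings needs its own argument. Moreover, hyperbolic angles have no a priori upper bound.

\section{Preliminaries}

Throughout, $X$ is a Lorentzian pre-length space in the sense of \cite{KS18}. We use the transitivity of $\ll$ and $\leq$, the equivalence of $x\ll y$ and $\tau(x,y)>0$, and the reverse triangle inequality $\tau(x,z)\geq\tau(x,y)+\tau(y,z)$ for $x\leq y\leq z$. Our sign convention is that of \cite{KS18,BKR24}: the model surface $\lm{K}$ is of anti-de Sitter type for $K<0$, in which case $D_K=\pi/\sqrt{-K}$, and $D_K=\infty$ for $K\geq0$. Points of $\lm{K}$ carry a bar.

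A \emph{geodesic} is a continuous curve $\gamma:[0,\ell]\to X$, $\ell>0$, with $\tau(\gamma(s),\gamma(t))=t-s$ for all $s\leq t$. Thus geodesics are timelike, maximising and of unit speed. We write $[x,y]$ for a chosen geodesic from $x$ to $y$; uniqueness is not assumed. A \emph{triangle} $\Delta(x,y,z)$ in $U$ consists of points $x\ll y\ll z$ with $\tau(x,z)<D_K$ and of three geodesics in $U$ joining them. Its \emph{comparison triangle} is the triangle in $\lm{K}$ with the same side lengths.

\begin{dfn}[Admissible sets and comparison neighbourhoods]
\label{def: comparison}
An open set $U\subseteq X$ is \emph{$K$-admissible} if
\begin{enumerate}
\item the set of pairs in $U\times U$ with $\tau<D_K$ is open and $\tau$ is continuous on it;
\item any $x\ll y$ in $U$ with $\tau(x,y)<D_K$ are joined by a geodesic in $U$.
\end{enumerate}
It is a \emph{$(\leq K)$-comparison neighbourhood} if, in addition, $\tau(p,q)\geq\tau(\bar p,\bar q)$ for all points $p,q$ on the sides of a triangle in $U$ and the corresponding points $\bar p,\bar q$ on its comparison triangle.
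\end{dfn}

One says that $X$ has timelike curvature bounded above by $K$ if such neighbourhoods cover $X$, and that the bound is global if $X$ itself is one. Our theorems therefore apply to both notions. Any two points on a triangle have time separation less than $D_K$, so (i) always applies to them. All of these notions are invariant under reversal of the time orientation.

Let $\sn$ be the solution of $\sn''=K\sn$ with $\sn(0)=0$ and $\sn'(0)=1$. Put $\cs=\sn'$ and $\md(t)=\int_0^t\sn$. Then
\begin{equation}
\label{eq: trig}
\cs=1+K\md,\qquad \cs^2=1+K\sn^2,\qquad \sn^2=2\md+K\md^2,
\end{equation}
and $\md(t)=2\sn^2(t/2)$. The function $\md$ is even and strictly increasing on $[0,D_K)$. The function $\sn$ is odd, positive on $(0,D_K)$ and strictly increasing on $(-D_K/2,D_K/2)$. For $K=0$ we have $\sn t=t$ and $\md t=t^2/2$. Set
\[
\Phi(a,b,C)=\md a+\md b+K\md a\md b+C\sn a\sn b\,.
\]
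Then $\Phi(a,b,1)=\md(a+b)$, and as a function of $a$, $\Phi$ solves
\begin{equation}
\label{eq: ode}
h''=1+Kh\,.
\end{equation}

\begin{dfn}[Comparison cosines]
For $x\ll y\ll z$ with $a=\tau(x,y)$, $b=\tau(y,z)$ and $c=\tau(x,z)<D_K$, define $C_x(y,z)$, $C_y(x,z)$ and $C_z(x,y)$ by
\begin{gather*}
\md b=\Phi(-a,c,C_x(y,z)),\qquad \md c=\Phi(a,b,C_y(x,z)),\\
\md a=\Phi(-b,c,C_z(x,y)).
\end{gather*}
\end{dfn}

By the law of cosines \cite[Lemma 2.4]{BS23}, these numbers are the hyperbolic cosines of the angles of the comparison triangle. In particular, they are at least $1$. We also use the law of cosines in the following standard form. Let $\bar p,\bar q$ lie on two sides of a triangle in $\lm{K}$, at time separations $s,t>0$ from the common vertex, and let $C$ be the comparison cosine at that vertex. If it is the middle vertex, then $\md$ of the time separation between $\bar p$ and $\bar q$ equals $\Phi(s,t,C)$. Otherwise, $\bar p$ and $\bar q$ are chronologically related if and only if $\Phi(-s,t,C)>0$, and then this number is $\md$ of their time separation.

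We will need Alexandrov's lemma in the following algebraic form.

\begin{lem}[Straightening]
\label{lem: straight}
Let $s,t>0$ with $s+t<D_K$, let $0<d<D_K$ and $C_1\geq C_2$. If $h$ solves \eqref{eq: ode} with $h(-s)=\Phi(-s,d,C_1)$ and $h(t)=\Phi(t,d,C_2)$, then $h(0)\leq\md d$.
\end{lem}

\begin{proof}
The function $g(r)=\Phi(r,d,C_1)-h(r)$ solves $g''=Kg$ with $g(-s)=0$ and $g(t)\geq0$. It is therefore a non-negative multiple of $\sn(r+s)$, and $g(0)\geq0$.
\end{proof}

\section{Steepness}

In this section we prove Theorem \ref{thm: steep}. The set $U$ is $K$-admissible, and all points and triangles are taken in $U$.

We first reduce triangle comparison to conditions that can be checked on chains. Each of the following is understood to hold for \emph{all} triangles $\Delta(x,y,z)$, whose sides we denote by $\alpha=[x,y]$, $\beta=[y,z]$ and $\gamma=[x,z]$, of lengths $a$, $b$ and $c$.
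\begin{itemize}[leftmargin=3.5em]
\item[(S$_1$)] $\tau(q,z)\geq\tau(\bar q,\bar z)$ for all $q$ on $\alpha$.
\item[(S$_2$)] $\tau(x,q)\geq\tau(\bar x,\bar q)$ for all $q$ on $\beta$.
\item[(L)] $\tau(y,q)\geq\tau(\bar y,\bar q)$ and $\tau(q,y)\geq\tau(\bar q,\bar y)$ for all $q$ on $\gamma$.
\item[(H$_1$)] $\liminf_{t\downarrow0}C_x(\alpha(t),z)\leq C_x(y,z)$.
\item[(H$_2$)] $\limsup_{t\downarrow0}C_y(x,\beta(t))\geq C_y(x,z)$.
\end{itemize}
Time reversal exchanges (S$_1$) and (S$_2$) and preserves (L).

\begin{lem}[From hinges to short sides]
\label{lem: hinge}
(H$_1$) implies (S$_1$), and (H$_2$) implies (S$_2$).
\end{lem}

\begin{proof}
Assume (H$_2$). Put $d(t)=\tau(x,\beta(t))$ and $h=\md d$. For $s\in[0,b)$ let
\[
h_s(t)=\Phi\big(t-s,d(s),C_{\beta(s)}(x,z)\big).
\]
This is the solution of \eqref{eq: ode} which agrees with $h$ at $s$ and $b$, and we have to show $h\geq h_0$. The function $k(t)=(h(t)-h_0(t))/\sn(b-t)$ is continuous on $[0,b)$ and vanishes at $0$. Since $h_s(t)-h_0(t)=k(s)\sn(b-t)$, we have for $s<t<b$
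\begin{align*}
k(t)-k(s)&=\frac{h(t)-h_s(t)}{\sn(b-t)}\\
&=\big(C_{\beta(s)}(x,\beta(t))-C_{\beta(s)}(x,z)\big)\frac{\sn(t-s)\sn d(s)}{\sn(b-t)}\,.
\end{align*}
By (H$_2$) for $\Delta(x,\beta(s),z)$, the upper right Dini derivative of $k$ is non-negative at every $s$. A continuous function with this property is non-decreasing, so $k\geq0$.

For the other implication, replace $b$ by $a$ and use $d(t)=\tau(\alpha(t),z)$ and $h_s(t)=\Phi(s-t,d(s),C_{\alpha(s)}(y,z))$. The bracket in the last display becomes $C_{\alpha(s)}(y,z)-C_{\alpha(s)}(\alpha(t),z)$, to which (H$_1$) applies.
\end{proof}

The conjunction of (S$_1$), (S$_2$) and (L) is known to imply triangle comparison \cite[Proposition 3.3]{BKR24}. The next lemma shows that (L) may be omitted.

\begin{lem}[Short sides suffice]
\label{lem: short}
If (S$_1$) and (S$_2$) hold, then $U$ is a $(\leq K)$-comparison neighbourhood.
\end{lem}

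\begin{proof}
We first prove (L). Let $q=\gamma(t)$ with $t<c$ and suppose that $y\ll q$. Let $q_\varepsilon\in[y,q]$ satisfy $\tau(q_\varepsilon,q)=\varepsilon$. Applying (S$_2$) to $\Delta(x,y,q)$ and (S$_1$) to $\Delta(y,q,z)$ gives
\begin{align*}
\tau(x,q_\varepsilon)&\geq t-\varepsilon C_q(x,y)+o(\varepsilon),\\
\tau(q_\varepsilon,z)&\geq c-t+\varepsilon C_q(y,z)+o(\varepsilon).
\end{align*}
The left hand sides add up to at most $c$, so $C_q(x,y)\geq C_q(y,z)$. The function $\bar h(r)=\Phi(-r,a,C_x(y,z))$ solves \eqref{eq: ode} with $\bar h(0)=\md a$ and $\bar h(c)=\md b$. Lemma \ref{lem: straight}, applied to $\bar h(t+\cdot)$ with $d=\tau(y,q)$, yields
\begin{equation}
\label{eq: long side}
\md\tau(y,\gamma(t))\geq\bar h(t)\qquad\text{whenever }y\ll\gamma(t).
\end{equation}
The parameters with $y\ll\gamma(t)$ form an interval $(t_1,c]$, and $\tau(y,\gamma(t_1))=0$. Those with $\bar y\ll\bar\gamma(t)$ form an interval $(t_0,c]$, on which $\bar h(t)=\md\tau(\bar y,\bar\gamma(t))>0$. Letting $t\downarrow t_1$ in \eqref{eq: long side} gives $\bar h(t_1)\leq0$, so $t_1\leq t_0$. This proves the first half of (L), and the second follows by time reversal.

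Now let $p,q$ be arbitrary points on the triangle. If they lie on a common side there is nothing to prove. If $p=\alpha(s)$ and $q=\gamma(t)$ with $s,t>0$, then (S$_1$) gives $C_x(p,z)\leq C_x(y,z)$. Hence $\Phi(-s,t,C_x(p,z))\geq\Phi(-s,t,C_x(y,z))$, and (L) for $\Delta(x,p,z)$ gives the required inequality for both orders of $p$ and $q$. Points on $\beta$ and $\gamma$ are treated by time reversal. Finally, if $p\neq y$ lies on $\alpha$ and $q\neq y$ on $\beta$, then (S$_2$) and (S$_1$) give $C_y(p,q)\geq C_y(p,z)\geq C_y(x,z)$, that is, $\tau(p,q)\geq\tau(\bar p,\bar q)$.
\end{proof}

\begin{rem}[What has to be checked]
\label{rem: strategy}
Suppose that a condition on admissible sets is invariant under time reversal and implies either (H$_1$) or (H$_2$). By Lemma \ref{lem: hinge}, applied in both time orientations, it implies (S$_1$) and (S$_2$). By Lemma \ref{lem: short} it then implies triangle comparison. All conditions in Theorems \ref{thm: BN} and \ref{thm: steep} are invariant under time reversal.
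\end{rem}

For the opposite direction we use majorisation of quadrilaterals. The next lemma is contained in \cite[Proposition 4.4]{BR25} and its proof. We recall the short argument.

\begin{lem}[Majorisation of chains]
\label{lem: major}
Let $U$ be a $(\leq K)$-comparison neighbourhood and let $x_1\ll x_2\ll x_3\ll x_4$ with $\tau_{14}<D_K$. Write $\bar\tau_{ij}=\tau(\bar x_i,\bar x_j)$.
\begin{enumerate}
\item There is a chain in $\lm{K}$ with $\bar\tau_{ij}=\tau_{ij}$ for $ij\in\{12,23,34,14\}$, $\bar\tau_{13}\leq\tau_{13}$ and $\bar\tau_{24}\leq\tau_{24}$.
\item If comparison triangles for $\Delta(x_1,x_2,x_4)$ and $\Delta(x_1,x_3,x_4)$ are placed on opposite sides of $[\bar x_1,\bar x_4]$, then $\bar\tau_{23}\leq\tau_{23}$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Put $C_1=C_{x_3}(x_1,x_2)$ and $C_2=C_{x_3}(x_1,x_4)$. If $C_1\geq C_2$, take a triangle $\Delta(\bar x_1,\bar x_2,\bar x_4)$ with side lengths $\tau_{12}$, $\tau_{23}+\tau_{34}$ and $\tau_{14}$, and choose $\bar x_3\in[\bar x_2,\bar x_4]$ with $\bar\tau_{23}=\tau_{23}$. Then $\bar\tau_{24}\leq\tau_{24}$ by the reverse triangle inequality and $\bar\tau_{13}\leq\tau_{13}$ by Lemma \ref{lem: straight}.

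If $C_1<C_2$, place comparison triangles for $\Delta(x_1,x_2,x_3)$ and $\Delta(x_1,x_3,x_4)$ on opposite sides of $[\bar x_1,\bar x_3]$. Only $\bar\tau_{24}\leq\tau_{24}$ needs proof. If $C_1=1$, we choose $[x_1,x_3]$ through $x_2$ and use (S$_1$). Otherwise the quadrilateral is strictly convex, so $[\bar x_2,\bar x_4]$ meets $[\bar x_1,\bar x_3]$ in a point $\bar q$ with $\bar x_2\ll\bar q\ll\bar x_4$. Triangle comparison shows that the corresponding point $q\in[x_1,x_3]$ satisfies $x_2\ll q\ll x_4$ and $\tau_{24}\geq\tau(x_2,q)+\tau(q,x_4)\geq\bar\tau_{24}$.

(ii) We may assume $\bar x_2\ll\bar x_3$. If one of the triangles is degenerate, choose $[x_1,x_4]$ through its middle vertex and use (L) in the other. Otherwise $[\bar x_2,\bar x_3]$ meets $[\bar x_1,\bar x_4]$ in a point $\bar q$ with $\bar x_2\ll\bar q\ll\bar x_3$, and we conclude as in (i).
\end{proof}

We can now introduce the time functions.

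\begin{dfn}[$K$-time function]
\label{def: time}
Let $x\ll y$ with $c=\tau(x,y)<D_K$. For $z\in I(x,y)$ put $G_{xy}(z)=\md\tau(x,z)-\md\tau(z,y)$. The \emph{$K$-time function} $T_{xy}:I(x,y)\to[-c/2,c/2]$ is defined by
\[
2\sn(c/2)\sn T_{xy}(z)=G_{xy}(z).
\]
\end{dfn}

This is well defined because $|G_{xy}|\leq\md c=2\sn^2(c/2)$. Time reversal changes the sign of the time function and hence preserves its steepness. We abbreviate
\[
N(a,b,C)=\sqrt{\sn^2a+\sn^2b+2C\sn a\sn b}\,.
\]

\begin{lem}[Slope of the time function]
\label{lem: slope}
With $a=\tau(x,z)$ and $b=\tau(z,y)$ we have
\begin{equation}
\label{eq: slope}
2\sn(c/2)\cs T_{xy}(z)=N(a,b,C_z(x,y)).
\end{equation}
Moreover, all $K$-time functions of $\lm{K}$ are steep.
\end{lem}

\begin{proof}
Both sides of \eqref{eq: slope} are positive. By \eqref{eq: trig} and the definition of $C_z(x,y)$, both have square $2\md c+K(\md a-\md b)^2$.

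In $\lm{K}$, with the scalar product taken positive on timelike vectors, let $e_1,e_2$ be the future unit tangents at $\bar z$ of $[\bar x,\bar z]$ and $[\bar z,\bar y]$. The derivative of $G_{\bar x\bar y}$ in the direction of a future unit vector $e$ is $\langle(\sn a)e_1+(\sn b)e_2,e\rangle$. By the reverse Cauchy--Schwarz inequality, this is at least $N(a,b,C_{\bar z}(\bar x,\bar y))$. In view of \eqref{eq: slope}, the derivative of $T_{\bar x\bar y}$ along any geodesic in the diamond is at least $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: steep}]
\textbf{Necessity:} Given a chain with $\tau_{14}<D_K$, take the chain in $\lm{K}$ provided by Lemma \ref{lem: major}(i). Then $T_{x_1x_4}(x_3)\geq T_{\bar x_1\bar x_4}(\bar x_3)$ and $T_{x_1x_4}(x_2)\leq T_{\bar x_1\bar x_4}(\bar x_2)$. By Lemma \ref{lem: slope}, $T_{x_1x_4}(x_3)-T_{x_1x_4}(x_2)\geq\bar\tau_{23}=\tau_{23}$.

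\textbf{Setting up the converse:} Assume that all $K$-time functions are steep. By Remark \ref{rem: strategy} it is enough to prove (H$_2$). Given $\Delta(x,y,z)$, put, for $\sigma\in(0,a]$ and $\rho\in(0,b]$,
\begin{gather*}
u_\sigma=\alpha(a-\sigma),\qquad v_\rho=\beta(\rho),\\
f(\sigma,\rho)=\tau(u_\sigma,v_\rho),\qquad C(\sigma,\rho)=C_y(u_\sigma,v_\rho).
\end{gather*}
Thus $\md f(\sigma,\rho)=\Phi(\sigma,\rho,C(\sigma,\rho))$. Let $P=\limsup_{\rho\downarrow0}C(a,\rho)$. We must show $C(a,b)\leq P$, so we may assume $P<\infty$.

\textbf{Two inequalities for the hinge:} Let $\sigma<a$ and $\rho<b$. Consider the chain $x\ll u_\sigma\ll y\ll v_\rho$, and write $G,T$ for the functions of the diamond $I(x,v_\rho)$. Steepness gives $T(u_\sigma)\leq T(y)-\sigma$, and both numbers lie in the interval on which $\sn$ is increasing. The addition formula for $\sn$ and \eqref{eq: slope} yield
\[
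G(u_\sigma)\leq G(y)\cs\sigma-N(a,\rho,C(a,\rho))\sn\sigma .
\]
On the other hand, $G(y)=\md a-\md\rho$, and therefore
\begin{align*}
G(u_\sigma)&=\Phi(-\sigma,a,1)-\Phi(\sigma,\rho,C(\sigma,\rho))\\
&=G(y)\cs\sigma-\big(\sn a+C(\sigma,\rho)\sn\rho\big)\sn\sigma .
\end{align*}
Hence $N(a,\rho,C(a,\rho))\leq\sn a+C(\sigma,\rho)\sn\rho$. Squaring gives the first of the following inequalities, and the second is its time reverse:
\begin{align}
C(a,\rho)&\leq C(\sigma,\rho)+\big(C(\sigma,\rho)^2-1\big)\frac{\sn\rho}{2\sn a}\,,\label{eq: hinge1}\\
C(\sigma,b)&\leq C(\sigma,\rho)+\big(C(\sigma,\rho)^2-1\big)\frac{\sn\sigma}{2\sn b}\,.\label{eq: hinge2}
\end{align}

\textbf{Comparing the limits:} By the definition of $P$, we have $f(a,\rho)\leq a+\rho P+o(\rho)$. For fixed $\sigma$, the reverse triangle inequality then gives
\[
f(\sigma,\rho)\leq f(a,\rho)-(a-\sigma)\leq\sigma+\rho P+o(\rho),
\]
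so $\limsup_{\rho\downarrow0}C(\sigma,\rho)\leq P$. Letting first $\rho\downarrow0$ and then $\sigma\downarrow0$ in \eqref{eq: hinge2}, we obtain
\begin{equation}
\label{eq: lim1}
\limsup_{\sigma\downarrow0}C(\sigma,b)\leq P.
\end{equation}
Choose $\lambda_n\downarrow0$ such that $C(a,\rho_n)\to P$ for $\rho_n=\lambda_n\sn b$, and put $\sigma_n=\lambda_n\sn a$. By \eqref{eq: hinge1}, $\liminf_nC(\sigma_n,\rho_n)\geq P$. Since $f(\sigma_n,\rho_n)\to0$, it follows that
\begin{equation}
\label{eq: lim2}
\liminf_n\frac{f(\sigma_n,\rho_n)}{\lambda_n}\geq N(a,b,P).
\end{equation}

\textbf{The large diamond:} Now write $G,T$ for the functions of $I(x,z)$, and consider the chain $x\ll u_{\sigma_n}\ll v_{\rho_n}\ll z$. Expanding to first order and using \eqref{eq: lim1},
\begin{align*}
&G(v_{\rho_n})-G(u_{\sigma_n})\\
&\quad=\md f(a,\rho_n)-\md(b-\rho_n)-\md(a-\sigma_n)+\md f(\sigma_n,b)\\
&\quad=\rho_n\big(C(a,\rho_n)\sn a+\sn b\big)+\sigma_n\big(\sn a+C(\sigma_n,b)\sn b\big)+o(\lambda_n)\\
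&\quad\leq\lambda_nN(a,b,P)^2+o(\lambda_n).
\end{align*}
Both $T(u_{\sigma_n})$ and $T(v_{\rho_n})$ converge to $T(y)$. By the mean value theorem, \eqref{eq: slope} and steepness,
\begin{align*}
G(v_{\rho_n})-G(u_{\sigma_n})&=\big(N(a,b,C(a,b))+o(1)\big)\big(T(v_{\rho_n})-T(u_{\sigma_n})\big)\\
&\geq\big(N(a,b,C(a,b))+o(1)\big)f(\sigma_n,\rho_n).
\end{align*}
Together with \eqref{eq: lim2}, these estimates give $N(a,b,C(a,b))\,N(a,b,P)\leq N(a,b,P)^2$. Hence $C(a,b)\leq P$.
\end{proof}

\section{Reverse Cauchy--Schwarz inequalities}

In this section we prove Theorem \ref{thm: BN}. Thus $K=0$, the set $U$ is $0$-admissible, and all chains lie in $U$ and have $\tau_{14}<\infty$. We keep the notation $\alpha,\beta,\gamma$ and $a,b,c$ for the sides of $\Delta(x,y,z)$ and their lengths. In the Minkowski plane we use the scalar product of signature $(+,-)$ and write $Q(v)=\langle v,v\rangle$, which may be negative.

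We begin with the separated inequality. It will be applied at the past vertex of a triangle, where points on the two sides need not be chronologically related.

\begin{prop}[The separated inequality is sufficient]
\label{prop: sep}
If every chain satisfies \eqref{eq: sep}, then (H$_1$) holds.
\end{prop}

\begin{proof}
\textbf{Existence of the angle:} For small $\rho,\sigma>0$ we have $\gamma(\rho)\ll y$ and $\alpha(\sigma)\ll z$. Put
\[
A(\rho)=\frac{a-\tau(\gamma(\rho),y)}{\rho}\geq1,\qquad B(\sigma)=\frac{c-\tau(\alpha(\sigma),z)}{\sigma}\geq1 .
\]
Fix such a $\rho$. If $\sigma>0$ and $\alpha(\sigma)\ll\gamma(\rho)$, then \eqref{eq: sep} for the chain $x\ll\alpha(\sigma)\ll\gamma(\rho)\ll y$ reads
\begin{equation}
\label{eq: small triangle}
\tau(\alpha(\sigma),\gamma(\rho))^2\geq\sigma^2+\rho^2-2\sigma\rho A(\rho).
\end{equation}
The parameters $\sigma$ with $\alpha(\sigma)\ll\gamma(\rho)$ form an interval $[0,\sigma_1)$ with $\sigma_1>0$, and the left hand side of \eqref{eq: small triangle} tends to $0$ as $\sigma\uparrow\sigma_1$. So $\sigma_1$ is at least the smaller root of the right hand side. In other words, $\alpha(\sigma)\ll\gamma(\rho)$ and \eqref{eq: small triangle} hold whenever
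\begin{equation}
\label{eq: range}
0<\sigma<\rho\Big(A(\rho)-\sqrt{A(\rho)^2-1}\Big).
\end{equation}
Since $\tau(\alpha(\sigma),z)\geq\tau(\alpha(\sigma),\gamma(\rho))+c-\rho$, we deduce $\limsup_{\sigma\downarrow0}B(\sigma)\leq A(\rho)$ for every small $\rho$.

This argument did not use $y\ll z$. Exchanging $(\alpha,y)$ and $(\gamma,z)$ therefore gives $\limsup_{\rho\downarrow0}A(\rho)\leq B(\sigma)$ for every small $\sigma$. Hence $A$ and $B$ converge to the same finite limit, which we write as $\cosh\omega$ with $\omega\geq0$. In particular, $C_x(\alpha(\sigma),z)\to\cosh\omega$ as $\sigma\downarrow0$.

\textbf{Comparison of the angle:} Let $0<s\leq a$ with $s<ce^{-\omega}$, and put
\[
R(s)=s^2+c^2-2sc\cosh\omega>0.
\]
The first step also applies to $\Delta(x,\alpha(s),z)$, with the same function $B$. Thus $\tau(\gamma(\rho),\alpha(s))=s-\rho\cosh\omega+o(\rho)$. By \eqref{eq: range}, for small $\lambda>0$ we have a chain
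\[
\alpha(\lambda s)\ll\gamma(\lambda c)\ll\alpha(s)\ll z .
\]
For this chain, $\tau_{13}=(1-\lambda)s$, $\tau_{24}=(1-\lambda)c$ and
\[
\tau_{14}=c-\lambda s\cosh\omega+o(\lambda),\qquad \tau_{23}=s-\lambda c\cosh\omega+o(\lambda).
\]
So the left hand side of \eqref{eq: sep} equals $2\lambda R(s)+o(\lambda)$. By \eqref{eq: small triangle}, $\tau_{12}\geq\lambda\sqrt{R(s)}+o(\lambda)$. Letting $\lambda\downarrow0$ in \eqref{eq: sep} gives
\[
R(s)\geq\tau(\alpha(s),z)^2\geq b^2 .
\]
As $R(s)\to0$ for $s\uparrow ce^{-\omega}$, this forces $a<ce^{-\omega}$. We may thus take $s=a$, and $R(a)\geq b^2$ means $\cosh\omega\leq C_x(y,z)$.
\end{proof}

The interlaced inequality implies the nested one directly when the inner segment is long.

\begin{lem}[From interlaced to nested]
\label{lem: int}
If every chain satisfies \eqref{eq: int}, then every chain with $\tau_{23}\geq\frac34\tau_{14}$ satisfies \eqref{eq: nest}.
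\end{lem}

\begin{proof}
Let $\eta=[x_1,x_4]$ and $\ell=\tau_{14}$. If $t<\ell$ and $x_2\ll\eta(t)$, then \eqref{eq: int} for $x_1\ll x_2\ll\eta(t)\ll x_4$, together with $\tau_{24}\geq\frac34\ell$, gives
\[
\tau(x_2,\eta(t))^2\geq\tau_{12}^2+t^2-2t(\ell-\tau_{24})\geq\tau_{12}^2+t(t-\ell/2).
\]
The right hand side is at least $\tau_{12}^2>0$ on $[\ell/2,\ell]$. Since $x_2\ll\eta(\ell)$, continuity shows that $x_2\ll m$, where $m=\eta(\ell/2)$. By time reversal, $m\ll x_3$. Now \eqref{eq: int} for the chains $(x_1,x_2,m,x_3)$ and $(x_2,m,x_3,x_4)$ reads
\begin{align*}
\tau_{13}^2+\tau(x_2,m)^2-\tau_{12}^2-\tau(m,x_3)^2&\geq\ell\tau_{23},\\
\tau_{24}^2+\tau(m,x_3)^2-\tau(x_2,m)^2-\tau_{34}^2&\geq\ell\tau_{23}.
\end{align*}
The sum of these inequalities is \eqref{eq: nest}.
\end{proof}

The proof of Theorem \ref{thm: steep} used arbitrarily short inner segments, so it does not apply here. Instead we move across the triangle along a fan of thin quadrilaterals. The fan is chosen so that the corresponding quadrilaterals in the Minkowski plane are trapezoids, for which the nested inequality is an equality.

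\begin{prop}[Long inner segments are sufficient]
\label{prop: fan}
Let $\vartheta\in(0,1)$. If every chain with $\tau_{23}\geq\vartheta\tau_{14}$ satisfies \eqref{eq: nest}, then (H$_1$) holds.
\end{prop}

\begin{proof}
\textbf{A curve in the Minkowski plane:} For $t\in[0,b]$ let $r(t)=\tau(x,\beta(t))$. This function is continuous, $r(0)=a$, $r(b)=c$, and $r(t)-t$ is non-decreasing. Define a continuous function $\theta\geq0$ by
\[
t^2=a^2+r(t)^2-2ar(t)\cosh\theta(t),
\]
so that $\theta(0)=0$ and $\cosh\theta(b)=C_x(y,z)$. With $e(\theta)=(\cosh\theta,\sinh\theta)$, put $g(t)=r(t)e(\theta(t))$. For $t>0$, the vector $g(t)-g(0)$ is future-directed timelike of length $t$. The reverse Cauchy--Schwarz inequality therefore gives
\begin{equation}
\label{eq: development}
Q(g(t')-g(t))\leq(t'-t)^2 .
\end{equation}
For $0<t<t'$, equality holds only if $g(0),g(t),g(t')$ are collinear.

The set $\{\theta=0\}=\{t:r(t)=a+t\}$ is an interval $[0,t_0]$. We claim that $\theta$ is strictly increasing on $[t_0,b]$. Indeed, if $\theta(t)=\theta(t')$ with $t_0<t<t'$, then $Q(g(t')-g(t))=(r(t')-r(t))^2\geq(t'-t)^2$. By the equality case, $g(0)$ lies on the line through $g(t)$ and $g(t')$. This line passes through the origin, so $\theta(t)=0$, a contradiction. Thus $\theta$ is continuous and injective on $[t_0,b]$, with its minimum at $t_0$, which proves the claim.

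\textbf{One step of the fan:} Fix $\varepsilon>0$. For small $\sigma>0$ put
\[
w=\alpha(\sigma),\qquad \bar w=\sigma e(-\varepsilon),\qquad d(t)=\tau(w,\beta(t)),
\]
and write $g(t)-\bar w=\bar d(t)e(\varphi(t))$ with $\bar d(t)>0$. As $\sigma\downarrow0$, both $d$ and $\bar d$ converge uniformly to $r$. Moreover, $\bar d\sinh(\varphi-\theta)=\sigma\sinh(\theta+\varepsilon)$. So there is $\kappa>0$, independent of $t$ and $\sigma$, with
\begin{equation}
\label{eq: step size}
\kappa\sigma\leq\varphi(t)-\theta(t)\leq\sigma/\kappa .
\end{equation}
Let $t<t'$ satisfy $d(t)\geq\vartheta r(t')$. Then \eqref{eq: nest} applies to $x\ll w\ll\beta(t)\ll\beta(t')$ and gives
\[
r(t)^2+d(t')^2-\sigma^2-(t'-t)^2\geq2r(t')d(t).
\]
In the Minkowski plane we have the identity
\begin{align*}
r(t)^2+\bar d(t')^2-\sigma^2-Q(g(t')-g(t))&=2\langle g(t'),g(t)-\bar w\rangle\\
&=2r(t')\bar d(t)\cosh(\theta(t')-\varphi(t)).
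\end{align*}
Subtracting and using \eqref{eq: development}, we obtain
\begin{equation}
\label{eq: step}
d(t')^2-\bar d(t')^2\geq2r(t')\big(d(t)-\bar d(t)\cosh(\theta(t')-\varphi(t))\big).
\end{equation}

\textbf{Iteration:} At $t_0$, the reverse triangle inequalities of $X$ and of the Minkowski plane give
\[
d(t_0)\geq a-\sigma+t_0=r(t_0)-\sigma\geq\bar d(t_0).
\]
As long as $t_k<b$, define $t_{k+1}\in(t_k,b]$ by $\theta(t_{k+1})=\min\{\varphi(t_k),\theta(b)\}$. By \eqref{eq: step size}, we reach $t_n=b$ after finitely many steps. The inverse of $\theta|_{[t_0,b]}$ is uniformly continuous, so the mesh of this partition tends to $0$ with $\sigma$. Since $r\geq a>0$ and $\vartheta<1$, we thus have $d(t_k)\geq\vartheta r(t_{k+1})$ for all $k<n$ once $\sigma$ is small, and \eqref{eq: step} applies to every step.

In every step except possibly the last, $\theta(t_{k+1})=\varphi(t_k)$. By induction, \eqref{eq: step} gives $d(t_k)\geq\bar d(t_k)$ for $k<n$. In the last step, $|\theta(b)-\varphi(t_{n-1})|\leq\sigma/\kappa$, and \eqref{eq: step} yields
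\[
\tau(w,z)^2\geq\bar d(b)^2-O(\sigma^2)=c^2-2\sigma c\cosh(\theta(b)+\varepsilon)-O(\sigma^2).
\]
This also holds if $t_0=b$, when no step is needed. Hence
\[
\limsup_{\sigma\downarrow0}C_x(\alpha(\sigma),z)\leq\cosh(\theta(b)+\varepsilon),
\]
and (H$_1$) follows as $\varepsilon\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: BN}]
The equivalence of (i) and (iv) is Theorem \ref{thm: steep} for $K=0$.

Assume (i), and for a given chain take the configuration of Lemma \ref{lem: major}(ii). It reproduces all $\tau_{ij}$ except $\tau_{23}$. Since $\tau_{12}<\tau_{13}$, we cannot have $\bar x_3\ll\bar x_2$. So either $\bar x_2\ll\bar x_3$ or $Q(\bar x_3-\bar x_2)\leq0$, and in both cases $Q(\bar x_3-\bar x_2)\leq\tau_{23}^2$. The left hand sides of \eqref{eq: sep} and \eqref{eq: int} are therefore bounded below by
\[
2\langle\bar x_2-\bar x_1,\bar x_4-\bar x_3\rangle\geq2\tau_{12}\tau_{34}\quad\text{and}\quad2\langle\bar x_3-\bar x_1,\bar x_4-\bar x_2\rangle\geq2\tau_{13}\tau_{24},
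\]
respectively. This proves (ii) and (iii).

Conversely, (ii) implies (i) by Proposition \ref{prop: sep} and Remark \ref{rem: strategy}. Finally, (iii) implies (v) by Lemma \ref{lem: int}, and (v) implies (i) by Proposition \ref{prop: fan} and Remark \ref{rem: strategy}.
\end{proof}

\begin{rem}[Geodesics are needed]
\label{rem: discrete}
Consider four-point spaces with $\tau_{12}=\tau_{23}=\tau_{34}=1$ and $\tau_{14}=4$. For $\tau_{13}=\tau_{24}=2$, the inequalities \eqref{eq: sep} and \eqref{eq: int} hold and \eqref{eq: nest} fails. For $\tau_{13}=\tau_{24}=3$, only \eqref{eq: nest} holds. Both spaces satisfy the reverse triangle inequality.
\end{rem}

\section{Outlook and applications}

The four-point condition of \cite[Definition 4.1]{BR25} consists of the following two requirements, for points with $\tau(x_1,x_4)<D_K$.
\begin{itemize}[leftmargin=3em]
\item[(a)] If $x_2,x_3\in I(x_1,x_4)$, and comparison triangles for $(x_1,x_2,x_4)$ and $(x_1,x_3,x_4)$ are placed on opposite sides of their common side, then $\tau(x_2,x_3)\geq\tau(\bar x_2,\bar x_3)$.
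\item[(b)] If $x_1\ll x_2\ll x_3\ll x_4$, and comparison triangles for $(x_1,x_2,x_3)$ and $(x_2,x_3,x_4)$ are placed on the same side of their common side, then $\tau(x_1,x_4)\leq\tau(\bar x_1,\bar x_4)$.
\end{itemize}
On admissible sets their conjunction is equivalent to triangle comparison \cite[Propositions 4.4 and 4.5]{BR25}. In fact, either one can be dropped.

\begin{cor}[One four-point condition suffices]
A $K$-admissible set satisfying (a) or (b) is a $(\leq K)$-comparison neighbourhood.
\end{cor}

\begin{proof}
As shown in the proof of \cite[Proposition 4.5]{BR25}, by taking one of the two triangles degenerate, (a) implies (L) and (b) implies (S$_1$) and (S$_2$). In the second case Lemma \ref{lem: short} applies. In the first case it suffices, by Remark \ref{rem: strategy}, to deduce (H$_1$) from (L).

Let $C=C_x(y,z)$. For small $t>0$, (L) shows that $q=\gamma(t)$ satisfies $q\ll y$ and $C_x(q,y)\leq C$. Now apply (L) to $\Delta(x,q,y)$, whose long side is $\alpha$. This gives $\tau(\alpha(\sigma),q)\geq t-\sigma C+o(\sigma)$. Hence $\tau(\alpha(\sigma),z)\geq c-\sigma C+o(\sigma)$, which implies (H$_1$).
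\end{proof}

Being quadratic, the inequalities of Theorem \ref{thm: BN} are easy to verify in constructions. As an example, suppose that $X$ is a $(\leq0)$-comparison neighbourhood with finite $\tau$, and that $Y$ is a CAT(0) space. On $X\times Y$ declare $(x,p)\leq(y,q)$ if $x\leq y$ and $\tau(x,y)\geq d(p,q)$, with time separation $\sqrt{\tau(x,y)^2-d(p,q)^2}$ for such pairs and $0$ otherwise. This function is continuous, and pairs of constant speed geodesics provide geodesics, so the product is $0$-admissible. By \eqref{eq: sep} in $X$ and \eqref{eq: BN} in $Y$, the left hand side of \eqref{eq: sep} for a chain in the product is at least
\[
2(\tau_{12}\tau_{34}-d_{12}d_{34})\geq2\sqrt{\tau_{12}^2-d_{12}^2}\sqrt{\tau_{34}^2-d_{34}^2}\,.
\]
Thus $X\times Y$ has timelike curvature globally bounded above by $0$. For products with a one-dimensional time factor, see \cite{AGKS23}.

Our conditions are closed in the six time separations of a chain and make sense without geodesics. In particular, an admissible set is a comparison neighbourhood as soon as each of its chains is approximated by chains of discrete spaces which satisfy one fixed inequality up to errors tending to zero. In a causal set, with $\tau$ counting the links of a longest path, steepness only has to be checked on links, because the increments of $T_{xy}$ add up along such a path. By Remark \ref{rem: discrete} the inequalities are no longer equivalent on discrete spaces, and it would be useful to know which is the least sensitive to the fluctuations of a Poisson sprinkling.

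Two further questions are left open. We have treated the separated and interlaced inequalities only for $K=0$, and it is natural to look for versions of them for other $K$. We also do not know whether \emph{lower} timelike curvature bounds can be characterised by a single quadratic inequality on chains.

\end{document}
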